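# Adiabatic dynamics of the Bose–Hubbard model with time varying hopping at large coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact dynamics of the Bose–Hubbard model when the hopping is reduced over a time $\tau$, on any regular lattice with coordination number $z$. All bounds are independent of the volume. We prove that in the superfluid phase, which has no gap, the energy per site stays within $O(1/z+1/\tau^2)$ of the mean field ground state energy, at all times and however slow the sweep. If the hopping is ramped to zero at density $m+f$, with $m$ an integer and $0<f<1$, the order parameter oscillates indefinitely with amplitude $\sqrt{(m+1)f(1-f)}$, up to an error $O(1/\tau+\tau/\sqrt z)$. At integer density the sweep passes through the tip of a Mott lobe, and the order disappears as $z$ and $\tau$ tend to infinity in any manner. We also treat low temperature initial states.

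## I. INTRODUCTION

Cold atoms in optical lattices realize the Bose–Hubbard model (BHM) with parameters that can be changed during an experiment [1–3]. Deepening the lattice lowers the hopping and can carry the gas from a superfluid to a Mott insulator [4]. The gas follows such a sweep quickly in some experiments [5] and very slowly in others [6]. The difference has been traced to whether particles must be redistributed [7].

Kennett and Dalidovich [8] derived a real time strong coupling action for this problem and reduced its saddle point to a low frequency equation for a uniform order parameter. Their numerical solutions showed that even a very slow sweep generically leaves the order parameter oscillating with a finite amplitude. The exception was the particle-hole symmetric point. They regarded the oscillating state as metastable, since their equation omits the fluctuations that might destroy it. The strong coupling method has since been extended to correlation functions [9]. Related quenches and sweeps have been studied at large filling [10], on the complete graph [11,12], and near the critical point [13].

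Rigorous results are more limited. Farhat, Périce and Petrat [14] proved that Gutzwiller mean field theory describes the evolution of product states in $d$ dimensions, for constant parameters. For repulsive interactions their error bound is $Ce^{C(1+t^7)}/\sqrt d$, which is informative up to times of order $(\ln d)^{1/7}$. The same authors proved convergence of the ground state energy [15] and, with Lemm, uniqueness of the mean field minimizer [16].

Existing adiabatic theorems do not cover slow sweeps of a superfluid. Those of Refs. [17] are uniform in the volume but need a gap, and those of Refs. [18] concern nonlinear mean field equations. Adiabaticity can fail in gapless systems [19], and the adiabatic and mean field limits need not commute [20].

Here we treat the full quantum model, with no cutoff on occupation numbers, and prove three results.

1. In the superfluid phase the excess energy is controlled uniformly in the volume, the time and the sweep duration $\tau$ (Theorem 1).
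2. The order parameter, including its phase, follows an explicit formula for $1\ll\tau\ll\sqrt z$ (Theorem 2). This proves the existence of the oscillating state of Ref. [8] and gives its amplitude and frequency.
3. At integer density a slow sweep through the critical point removes the order (Theorem 3).

Our approach uses the excess energy as a Lyapunov functional, as in the stability theory of solitons [21]. We combine it with the counting of excited sites [14,22] and with the counterdiabatic terms of Refs. [23]. The new step is an inequality, Lemma 4, which takes the place of a spectral gap.

In Sec. II we reduce low energy states to a single site in a random classical field. In Sec. III we study the equations of motion, and in Sec. IV we discuss the results. The appendices contain the proofs of three lemmas.

## II. EFFECTIVE SINGLE SITE DESCRIPTION

### A. Model and notation

We consider a simple graph with $M$ sites, each having $z$ neighbours. An example is the periodic hypercubic lattice, with $z=2d$. Let $A$ be the adjacency matrix divided by $z$. In units $\hbar=U=1$,

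$$H(J)=-J\sum_{xy}A_{xy}a_x^\dagger a_y+\frac12\sum_x n_x(n_x-1),\tag{1}$$

so $J$ is $z$ times the hopping amplitude. The particle number $N$ is conserved. We write the mean density as $\nu=m+f>0$, with $m$ an integer and $0\le f<1$. States are density matrices $\Gamma$ in which all moments of $N$ are finite. Each sector of fixed $N$ is finite dimensional, so the time derivatives below exist.

For a family of operators $O_x$ we set

$$\langle O\rangle=\frac1M\sum_x{\rm Tr}\,\Gamma O_x,\qquad \|O\|^2=\langle O^\dagger O\rangle,\qquad \bar O_x=\sum_yA_{xy}O_y .$$

Note that $\|\bar O\|\le\|O\|$. For a sum over sites, such as $H$, brackets denote the expectation per site. We write $|\xi|$ for the norm of a single site vector and $\|\cdot\|_\infty$ for the operator norm. A *shift of degree $l$* is a single site operator that takes $|n\rangle$ to a multiple of $|n-l\rangle$. We call these multiples its weights.

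### B. Mean field theory at fixed density

The Gutzwiller energy is

$$e(J)=\min\Big\{\tfrac12\langle\xi|n(n-1)|\xi\rangle-J|\langle\xi|a|\xi\rangle|^2:\ |\xi|=1,\ \langle\xi|n|\xi\rangle=\nu\Big\}.\tag{2}$$

If $f>0$, let $I=(0,J_0]$, with $J_0$ arbitrary. If $f=0$, let $I=[J_1,J_0]$ with $J_1>J_c=(\sqrt{\nu+1}-\sqrt\nu)^2$, the tip of the Mott lobe. Positive constants $C$ and $c$ depend only on $\nu$, $I$ and the shape of the ramp. They never depend on the graph, $z$, $\tau$, $t$ or the state.

Let $X=a+a^\dagger$ and

$$\Lambda=\big[\tfrac12(n-m)(n-m-1)\big]^{1/2},\qquad \Omega=\big[(n+1)^2+\Lambda^2/J\big]^{1/2}.$$

The operator $\Lambda$ vanishes on $|m\rangle$ and $|m+1\rangle$, and is comparable to $n+1$ on the other number states. Primes on mean field quantities denote $d/dJ$.

**Lemma 1.** *Let $J\in I$.*

*(a) The minimizer of Eq. (2) is unique up to phases, and can be chosen as a vector $\varphi$ with positive components. Write $O_\varphi=\langle\varphi|O|\varphi\rangle$ and $\psi=a_\varphi>0$. For a unique $\mu=m+J\sigma$, the vector $\varphi$ is the ground state of*

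$$h=V-J\psi X,\qquad V=\tfrac12n(n-1)-\mu n,$$

*with eigenvalue $E=e-\mu\nu-J\psi^2$. Also $e'=-\psi^2$. The functions $\varphi,\psi,\sigma$ are analytic on the closure of $I$, and $|(n+1)^s\Lambda\varphi|\le C_sJ$ for every $s$. If $f>0$, then at $J=0$*

$$\varphi=\sqrt{1-f}\,|m\rangle+\sqrt f\,|m+1\rangle,\qquad\psi^2=(m+1)f(1-f).$$

*If $f=0$, then $\psi\to0$ as $J\downarrow J_c$.*

*(b) Define*

$$w_n=\frac{\sum_{l>n}\varphi_l\varphi_l'}{\varphi_n\varphi_{n+1}},\qquad b=\sum_nw_n|n\rangle\langle n+1|.\tag{3}$$

*Then $(b^\dagger-b)\varphi=\varphi'$ and $b_\varphi=0$. The weights $w_n$ and their first two derivatives are $O((n+1)^{-1/2})$, and $w_m=O(J)$.*

*(c) For $r\ge0$ let*

$$F(r)=\frac{V-JrX+Jr^2-e+\mu\nu}{J}=\frac{h-E}{J}-(r-\psi)(X-2\psi)+(r-\psi)^2 .\tag{4}$$

*For every unit vector $\xi=(1-|\chi|^2)^{1/2}\varphi+\chi$ with $\chi\perp\varphi$,*

$$\langle\xi|F(r)|\xi\rangle\ge c\big[(r-\psi)^2+|\Omega\chi|^2\big],\tag{5}$$

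$$\langle\xi|F(r)|\xi\rangle\ge |\Lambda\chi|^2/J-C\sqrt J\big[(r-\psi)^2+|\Omega\chi|^2\big].\tag{6}$$

The proof is in Appendix A. Equation (6) is what allows us to follow a ramp all the way to $J=0$. We denote the Gutzwiller product state by $\Phi=\varphi^{\otimes M}$, and expectations per site in it by a subscript $\Phi$.

### C. Effective field

A low energy state need not be close to $\Phi$, because its phase may vary slowly in space. We therefore define a local phase. Add auxiliary bosons $c_y$ in their vacuum, as in heterodyne detection [24], and set

$$B=\frac{A+A^2}2-\frac1{2z},\qquad \alpha_x=\sum_yB_{xy}(a_y+c_y^\dagger),\qquad\beta_x=\sum_yA_{xy}(a_y+c_y^\dagger).$$

We have $B_{xx}=0$ and $0\le B_{xy}\le1/z$. All the $\alpha_x,\beta_x$ and their adjoints commute, and $\alpha_x,\beta_x$ commute with every operator on site $x$. We write

$$\alpha=re^{i\theta},\qquad\beta=e^{i\theta}(\psi+\zeta).$$

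Choose $x$ at random, measure $\alpha_x$ and $\beta_x$, and decompose the conditional state of site $x$ into pure states $e^{i\theta n}\xi$. Choose the phase of $\xi$ so that it has the form in Lemma 1(c). Let $\mathbb E$ denote the resulting average. For a shift $O$ of degree $l$ and a function $\Theta$,

$$\langle\Theta(\alpha,\beta)O\rangle=\mathbb E\big[\Theta(\alpha,\beta)e^{il\theta}\langle\xi|O|\xi\rangle\big].\tag{7}$$

Since the auxiliary bosons are in their vacuum, we may replace $\bar a$, $\bar a^2$ and $\bar a^\dagger\bar a$ in such expectations by $\beta$, $\beta^2$ and $|\beta|^2-1/z$. Similarly, $\langle\alpha^\dagger Q\alpha\rangle=\langle a^\dagger BQBa\rangle+{\rm Tr}(BQB)/M$ for a real symmetric matrix $Q$.

For any state of density $\nu$, define

$$k=\langle a^\dagger\bar a\rangle,\qquad\varepsilon=\langle H(J)\rangle-e(J),\qquad\kappa=\frac\varepsilon J+\frac{2\nu+2}z,\qquad D=\langle a^\dagger A^2(1-A)a\rangle .$$

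**Lemma 2.** *For $J\in I$ we have $\kappa\ge\mathbb E\langle\xi|F(r)|\xi\rangle+D/2+1/z$, and*

$$\mathbb E\big[(r-\psi)^2+|\zeta|^2+|\Omega\chi|^2\big]+\langle\alpha^\dagger(1-A)\alpha\rangle\le C\kappa .\tag{8}$$

*Proof.* Equation (7) gives the identity

$$\frac\varepsilon J-\mathbb E\langle\xi|F(r)|\xi\rangle=\mathbb E\big[r\langle\xi|X|\xi\rangle-r^2\big]-k=\langle a^\dagger(2B-B^2-A)a\rangle-\frac{{\rm Tr}B^2}M .\tag{9}$$

The matrix $2B-B^2-A$ differs from $A^2(1-A)(3+A)/4$ by at most $2/z$ in norm, and ${\rm Tr}B^2/M\le1/z$. Since $-1\le A\le1$, the first claim follows. We also see that the quantity in Eq. (9) is $O(\kappa)$.

Equation (5) now bounds the terms in $r$ and $\chi$. Both $(A-B)^2$ and $B^2(1-A)$ are at most $CA^2(1-A)+C/z$, and both have trace $O(M/z)$. This bounds $\mathbb E|\beta-\alpha|^2$, hence $\mathbb E|\zeta|^2$, and the last term of Eq. (8). ∎

Averages over neighbours obey a law of large numbers, which we prove in Appendix B.

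**Lemma 3.** *Let $J\in I$. All shifts below have degree between $-2$ and $2$.*

*(a) If $O$ has degree $l$ and weights $O(n+1)$, then $\|\bar O-O_\varphi e^{il\theta}\|\le C\sqrt\kappa$.*

*(b) Let $O_0$ be a bounded shift, and let $O_1,O_2$ have weights $O(\sqrt{n+1})$. If the three degrees add up to $l$, then*

$$\langle\bar O_1O_0\bar O_2\rangle=(O_0)_\varphi(O_1)_\varphi(O_2)_\varphi\langle e^{il\theta}\rangle+O(\sqrt\kappa).$$

*(c) $|\langle\bar b^\dagger([V,a]+J\psi e^{i\theta})\rangle|\le C(\sqrt J\kappa+1/z)$.*

## III. EQUATIONS OF MOTION

Under time varying hopping, $\dot\varepsilon=-\dot J(k-\psi^2)$. A direct estimate gives only $k-\psi^2=O(\sqrt\kappa)$, which takes no advantage of a slow sweep. However, the dangerous part of $k-\psi^2$ is the time derivative of the bond current

$$G=-\frac i\psi\sum_x\big(b_x^\dagger\bar a_x-\bar a_x^\dagger b_x\big).\tag{10}$$

**Lemma 4.** *For $J\in I$ and every state of density $\nu$,*

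$$k-\psi^2-i\langle[H,G]\rangle\le C\big(\sqrt J\,\kappa+1/z\big).\tag{11}$$

The proof is in Appendix C. The essential point is that the right side is linear in $\kappa$.

### A. Adiabatic bound

We consider nonincreasing ramps $J(t)=\exp j(t/\tau)$, for $t\ge0$ and $\tau\ge1$. We assume that $j$ is three times continuously differentiable, that $j',j'',j'''$ are bounded, and that $j'',j'''$ are integrable. Then

$$\omega=|j''|+|j'''|+\sqrt J\,|j'|$$

is bounded, and $\int\omega\,dt\le C\tau$. This class includes hyperbolic tangent ramps to zero or to nonzero hopping, as in Ref. [8]. Define

$$\eta=\max\{\varepsilon(0),0\}+\frac1z+\frac{\dot J(0)^2}{J(0)}+\frac1{\tau^4}.\tag{12}$$

We also introduce a moving frame, $\tilde\Gamma=\mathcal U\Gamma\mathcal U^\dagger$, where

$$\mathcal U=e^{-i\sum_xg(n_x)},\qquad g(m)=0,\qquad g(n+1)-g(n)=\vartheta_n=\frac{\dot J}{J}\,\frac{w_n}{\psi\sqrt{n+1}} .$$

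**Theorem 1.** *For every initial state of density $\nu$, and for as long as $J(t)\in I$,*

$$-\frac{CJ(t)}z\le\varepsilon(t)\le C\Big(\eta+\frac{J(t)}{\tau^2}\Big).\tag{13}$$

*In the moving frame, $J\kappa\le C\eta$.*

*Proof.* The lower bound follows from Lemma 2. Until the last paragraph of the proof, expectations refer to $\tilde\Gamma$, and we put $K=J\kappa$.

*The moving frame.* Write $\mathcal Ua\mathcal U^\dagger=e^{i\vartheta_n}a=a+u$, with $u=i\dot Jb/(J\psi)+y$. The state $\tilde\Gamma$ evolves with the Hamiltonian $H-\dot JG+Y$, where

$$Y=\sum_x\dot g(n_x)-J\sum_x\big(u_x^\dagger\bar u_x+y_x^\dagger\bar a_x+\bar a_x^\dagger y_x\big).\tag{14}$$

*Bounds on $Y$.* On functions of $J$ we have $\partial_t=\tau^{-1}j'J\partial_J$. Lemma 1(b) therefore gives

$$|\vartheta_n|\le\frac{C|j'|}{\tau(n+1)},\qquad|\dot\vartheta_n|\le\frac{C\omega}{\tau^2(n+1)},\qquad|\ddot\vartheta_n|\le\frac{C\omega}{\tau^3(n+1)} .$$

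For $n=m$ the last two bounds hold with an extra factor $\sqrt J$. Summing over $n$ gives $|\dot g|\le C\tau^{-2}\omega\sqrt J\,\Omega$ and $|\ddot g|\le C\tau^{-3}\omega\sqrt J\,\Omega$. Any diagonal operator with $|O|\le\Omega$ satisfies $|\langle\xi|O|\xi\rangle-O_\varphi|\le C|\Omega\chi|$.

The hopping part of $Y$ is $\tau^{-2}\omega\sqrt J$ times a finite sum of terms $\sum_xO_x\bar O'_x$. Here $O$ is a shift with weights $O((n+1)^{-1/2})$, and $O'$ is either such a shift, or $a$, or $a^\dagger$. Its time derivative has the same form with $\tau^{-3}$ in place of $\tau^{-2}$. Lemmas 2 and 3(b) then give

$$|\langle Y\rangle-Y_\Phi|\le C\tau^{-2}\sqrt K,\qquad|\langle\dot Y\rangle-(\dot Y)_\Phi|\le C\tau^{-3}\omega\sqrt K .\tag{15}$$

Next consider $[G,Y]$. Pairs of terms that share one site give products $\bar O_1O_0\bar O_2$, in which $O_0$ is a bounded commutator. Terms in which two further sites coincide have total weight $O(1/z)$, and their expectations are bounded in terms of the density.

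Apply Lemma 3(b) to these products. Those in which $b$ or $b^\dagger$ is averaged drop out, since $b_\varphi=0$. In the others, the factor $a$ or $a^\dagger$ from $G$ is replaced by $\psi$. Thus $iG$ acts as $\mathcal W=\sum_x(b_x^\dagger-b_x)$:

$$i\langle[G,Y]\rangle=[\mathcal W,Y]_\Phi+O(\tau^{-2}\omega\sqrt\kappa).\tag{16}$$

*The Lyapunov functional.* Let

$$\mathcal L=\varepsilon+\langle Y\rangle-Y_\Phi+C_1(z^{-1}+\tau^{-4}).$$

By Eq. (15), for large enough $C_1$ this is bounded above and below by constant multiples of $K+z^{-1}+\tau^{-4}$. Since $\Phi'=\mathcal W\Phi$, we have $dY_\Phi/dt=(\dot Y)_\Phi-\dot J[\mathcal W,Y]_\Phi$. Hence

$$\dot{\mathcal L}=|\dot J|\big(k-\psi^2-i\langle[H,G]\rangle\big)+\langle\dot Y\rangle-(\dot Y)_\Phi-\dot J\big(i\langle[G,Y]\rangle-[\mathcal W,Y]_\Phi\big).$$

Using Eqs. (11), (15) and (16), together with $|\dot J|\le CJ/\tau$, we obtain

$$\dot{\mathcal L}\le C\Big(\frac{|\dot J|}{\sqrt J}+\frac\omega\tau\Big)\mathcal L .$$

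The integral of the bracket over all times is bounded independently of $\tau$. Therefore $\mathcal L(t)\le C\mathcal L(0)$.

*Return to the original frame.* Lemma 3(a) gives $|\langle G\rangle|\le C\|\bar b\|\le C\sqrt\kappa$. Conjugation by $\mathcal U$ or $\mathcal U^\dagger$ thus changes the energy per site by at most $C(|\dot J|\sqrt\kappa+\dot J^2/J)$. So $J\kappa$ in either frame is at most $C(J\kappa+\dot J^2/J)$ evaluated in the other. Applying this at times $0$ and $t$ proves both claims. ∎

### B. Generic case

We now turn to the order parameter itself.

**Theorem 2.** *Let the initial state be the Gutzwiller state $\Phi$ for $J(0)$. For as long as $J(t)\in I$,*

$$\Big|\langle a\rangle_t-\psi(J(t))\,e^{-i\int_0^t\mu\,dt'}\Big|\le C\Big[\frac1\tau+\sqrt\eta\Big(1+\int_0^t\sqrt J\,dt'\Big)\Big].\tag{17}$$

*Proof.* Let $v=|m\rangle\langle m+1|$, and work in the moving frame. Then

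$$\frac d{dt}\langle v\rangle=-i\mu\langle v\rangle+i\langle[H-\mu N,v]\rangle-i\dot J\langle[G,v]\rangle+i\langle[Y,v]\rangle .$$

The first commutator is $J(\sigma v-[a^\dagger,v]\bar a-\bar a^\dagger[a,v])$. By Lemma 3(b) and $[h,v]_\varphi=0$, its expectation is $O(J\sqrt\kappa)$. As in Eq. (16), the term containing $G$ equals $\dot J(v_\varphi)'\langle e^{i\theta}\rangle+O(J\sqrt\kappa)$. The last term is $O(\tau^{-2}\omega)$.

We also have $\langle v\rangle=v_\varphi\langle e^{i\theta}\rangle+O(\sqrt\kappa)$, and $v_\varphi=\varphi_m\varphi_{m+1}$ is bounded below on $I$. Theorem 1 therefore gives

$$\frac d{dt}\Big[e^{i\int_0^t\mu\,dt'}\,\frac{\langle v\rangle}{v_\varphi}\Big]=O\big(\sqrt{J\eta}+\tau^{-2}\omega\big).$$

The expression in brackets starts at $1+O(1/\tau)$.

It remains to pass from $v$ to $a$. The shift $O=a-(\psi/v_\varphi)v$ has $O_\varphi=0$. Its weight between $|m\rangle$ and $|m+1\rangle$ is $O(J)$. Each of its other matrix elements is bounded by a constant times the larger of the two values of $\Lambda$ that it connects. Since $\Lambda\le\sqrt J\,\Omega$, this implies

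$$|\langle\xi|O|\xi'\rangle|\le C\sqrt J\,\big(|\Omega\xi||\xi'|+|\xi||\Omega\xi'|\big).\tag{18}$$

Hence $|\langle O\rangle|\le C\sqrt{J\kappa}\le C\sqrt\eta$. Finally, leaving the moving frame changes $\langle a\rangle$ by $O(1/\tau)$. ∎

Take $f>0$ and a ramp to zero hopping, such as $J=J_0\,{\rm sech}(t/\tau)$. The right side of Eq. (17) is then at most $C(1/\tau+\tau/\sqrt z)$ *for all $t\ge0$*. To compare with Ref. [8], restore $U$ and include a fixed term $-\mu_0N$ in the Hamiltonian. As $t\to\infty$,

$$\boxed{\ \langle a\rangle_t=\sqrt{(m+1)f(1-f)}\;e^{-i(Um-\mu_0)t-i\theta_\infty}+O\Big(\frac1{U\tau}+\frac{U\tau}{\sqrt z}\Big)\ }\tag{19}$$

where $\theta_\infty=\int_0^\infty J\sigma\,dt$. The leading term has a finite magnitude. It averages to zero over a period unless $\mu_0=Um$, a degeneracy point that was also excluded in Ref. [8]. For a hyperbolic tangent ramp started a time $\tau\ln\tau$ before its midpoint, the error acquires a factor $1+\ln\tau$.

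For phase coherence, as opposed to the overall phase, no upper limit on $\tau$ is needed.

**Corollary.** *Suppose that $J(t)$ stays in a compact subset of $I$, on which the constants may now depend. Put $\eta_1=\eta+\tau^{-2}$. For all $t\ge0$, all $\tau\ge1$ and every integer $L\ge2$,*

$$\big|\langle a^\dagger A^La\rangle_t-\psi^2(J(t))\big|\le C(\sqrt{\eta_1}+L\eta_1).\tag{20}$$

*If the second largest eigenvalue of $A$ is $1-\Delta<1$, the condensate density $n_0=M^{-2}\sum_{xy}{\rm Tr}\,\Gamma a_x^\dagger a_y$ satisfies*

$$|n_0(t)-\psi^2(J(t))|\le C(\sqrt{\eta_1}+\eta_1/\Delta).\tag{21}$$

*Proof.* Theorem 1 gives $\kappa\le C\eta_1$ in the original frame, and Lemma 3(a) gives $\langle a^\dagger A^2a\rangle=\psi^2+O(\sqrt\kappa+\kappa)$. We have $|A^2-A^L|\le L\,A^2(1-A)$. On vectors orthogonal to the constants, we also have $A^2\le A^2(1-A)/\Delta$. Both claims now follow from $D\le2\kappa$. ∎

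For a Gutzwiller initial state, Eq. (20) gives phase coherence between the ends of a random walk of $L\ll\min(z,\tau^2)$ steps, at all times. If $\Delta$ is bounded below, as on the complete graph, Eq. (21) gives true long range order.

### C. Particle-hole symmetric case

At integer density the sweep passes through the tip of the lobe, where the constants in Theorem 1 diverge. We cross it by a monotonicity argument.

**Theorem 3.** *Let $f=0$ and $\delta>0$, put $J_2=J_c+2\delta$, and suppose $J_2\le J(0)\le J_0$. Consider a ramp as in Sec. III A, now allowed to take any positive values. Whenever $J(t)\le J_c+\delta$,*

$$\langle(n-\nu)^2\rangle_t\le2J_2\,\psi^2(J_2)+C_\delta(\eta+\tau^{-2}).\tag{22}$$

*Consequently, if $\eta\to0$ and $\tau\to\infty$ in any manner, the number variance and $\langle a\rangle$ tend to zero, uniformly in the volume and over all times with $J(t)\le J_c$.*

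*Proof.* Define

$$R(t)=\langle H(J(t))\rangle-e(J_2)+(2\nu+2)J_2/z .$$

Lemma 2, applied at hopping $J_2$, shows that $R\ge(J_2-J)k$. Since $\dot R=|\dot J|k$, the ratio $R/(J_2-J)$ is nonincreasing once $J<J_2$.

At the time when $J=J_c+\delta$, apply Theorem 1 with $I=[J_c+\delta,J_0]$. Concavity gives $e(J_c+\delta)-e(J_2)\le\delta\psi^2(J_2)$. From then on,

$$k\le\frac R{J_2-J}\le\psi^2(J_2)+C_\delta(\eta+\tau^{-2}).$$

Since $e(J_2)\le\nu(\nu-1)/2$,

$$\tfrac12\langle(n-\nu)^2\rangle=\langle H(J)\rangle+Jk-\tfrac12\nu(\nu-1)\le R+Jk .$$

This proves Eq. (22). For the last statement, take the limit at fixed $\delta$ and then let $\delta\to0$, using Lemma 1(a). Finally, $|\langle a\rangle|^2\le C\langle(n-\nu)^2\rangle$, because $a$ has no diagonal element in $|\nu\rangle$. ∎

### D. Temperature dependence

Let the initial state be the grand canonical Gibbs state at temperature $T$, with the chemical potential chosen to give density $\nu$. Its entropy per site is at most $S(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$. The Gibbs variational principle, with trial state $\Phi$, therefore gives

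$$\varepsilon(0)\le T\,S(\nu).$$

Theorems 1 and 3 and the Corollary apply with $\eta\le C(T+1/z+\tau^{-2})$.

In such a state $\langle a\rangle=0$ by symmetry, but the amplitude in Eq. (19) appears in the bond coherence $k$. Let $f>0$, and suppose $\int_t^\infty J\,dt'\le C\tau J(t)$ for all $t$. Assume that $J_*=(\eta/\tau^2)^{1/3}$ is below $J(0)$. Then, at all times with $J(t)\le J_*$,

$$k=(m+1)f(1-f)+O\big((\tau\eta)^{1/3}+\sqrt\eta\big).\tag{23}$$

To see this, note that $v_x^\dagger v_y$ commutes with $\mathcal U$ and with the interaction. When $J=J_*$, Theorem 1 and Lemma 3(b) give $\langle v^\dagger\bar v\rangle=f(1-f)+O(J_*+\sqrt{\eta/J_*})$. Its later rate of change is $O(J)$, so its total later change is $O(\tau J_*)$. Finally, $k-(m+1)\langle v^\dagger\bar v\rangle=O(\|\Lambda\|)$, and $\|\Lambda\|^2\le C(J^2+\eta)$ by Lemma 2 and Theorem 1.

For ramps with $\dot J(0)=0$, Eq. (23) is informative when $1\ll\tau\ll\min(z,1/T)$.

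## IV. DISCUSSION AND CONCLUSIONS

We have proved an adiabatic theorem for the BHM at large coordination number that needs no gap and is uniform in the volume and the sweep duration. It establishes, for the quantum model, the two behaviours that Kennett and Dalidovich [8] found numerically from a truncated saddle point equation. Compared with Ref. [14], it allows time dependent hopping and extends control of the order parameter from times of order $(\ln d)^{1/7}$ to times $o(\sqrt d)$. For the energy and the phase coherence it holds at all times. In return it requires slow driving and low initial energy, which Ref. [14] does not.

The results also change the interpretation of the oscillating state. A closed system stays at fixed density, and at noninteger density it never enters a Mott lobe. The oscillating state is the weak hopping superfluid at that density, and its frequency is the difference between the final and initial chemical potentials. If the final hopping is nonzero, Eq. (20) shows that fluctuations never destroy its local order.

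The residual amplitude in Eq. (19) depends only on the density. The exceptional case is therefore integer initial density. This agrees with the particle-hole symmetric value of $\mu$ in Ref. [8] in the limit where the initial state approaches the lobe tip. It is also consistent with the role of mass transport described in Ref. [7].

Several questions remain open. We have not evaluated the constants, so we make no quantitative claim for the cubic lattice with $z=6$. Theorem 3 gives no rate of convergence, and we have not proved that the window $\tau\ll\sqrt z$ in Eq. (19) is optimal. We have also not treated a trap, or sweeps from the insulator to the superfluid.

## APPENDIX A: THE SINGLE SITE PROBLEM

Here we prove Lemma 1. Let $E(\mu,\lambda)$ be the lowest eigenvalue of $V-\lambda X$, and let $\Psi=-\frac12\partial_\lambda E$. We use the following results of Ref. [16] (Theorem 1, Proposition 6 and Lemma 11), whose chemical potential is ours plus $J$.

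- For $\lambda>0$ the eigenvalue is simple and analytic, its eigenvector is positive, and $\partial_\lambda(\Psi/\lambda)<0$.
- For $J>0$ and any $\mu$, the functional $\langle\xi|V|\xi\rangle-J|\langle\xi|a|\xi\rangle|^2$ has a minimizer that is unique up to phases. Its order parameter $\psi$ is the unique minimizer of $W(r)=E(\mu,Jr)+Jr^2$ on $r\ge0$. It is the ground state of $V-J\psi X$, and the minimum equals $W(\psi)$.
- One has $\psi=0$ exactly in the vacuum and in the closed mean field Mott lobes, where the minimizer is a number state.

The first statement implies that any positive critical point of $W$ is its minimizer, and that $W''>0$ there.

*Fixed density.* The function $\min W$ is concave in $\mu$, and it is differentiable because the minimizer is unique. The density is therefore continuous in $\mu$ and takes every positive value. For the corresponding $\mu$, the minimizers above are exactly those of Eq. (2).

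Where $\psi>0$, the implicit function theorem gives analyticity, and $\partial_\mu\nu\ge-\partial_\mu^2E>0$. Hence $\mu(J)$ is unique and analytic. A number state occurs only if $f=0$ and $J\le J_c$. Uniqueness also makes the concave function $e(J)$ continuously differentiable, with $e'=-\psi^2$. In particular $\psi\to0$ as $J\downarrow J_c$.

*Small hopping.* Let $f>0$, and let $P$ project onto $|m\rangle$ and $|m+1\rangle$. Up to a constant, $h=\Lambda^2-J(\sigma n+\psi X)$. By analytic degenerate perturbation theory [25], its ground state is analytic in $(J,\sigma,\psi)$ near $J=0$ for $\psi>0$. At $J=0$ it is the ground state of $-P(\sigma n+\psi X)P$.

At $J=0$ the equations $n_\varphi=\nu$ and $a_\varphi=\psi$ have the solution $\varphi^0,\psi_0$ stated in the lemma, with $\sigma_0=(m+1)(2f-1)$. In the variables $(\sigma/\psi,\psi)$ their Jacobian is triangular with nonzero diagonal. The solution therefore continues analytically, and for $J>0$ it is the minimizer.

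*Decay and part (b).* Let $h_{>n}$ be the restriction of $h$ to occupations above $n$. The eigenvalue equation gives

$$t_n\equiv\frac{\varphi_{n+1}}{\varphi_n}=J\psi\sqrt{n+1}\,\langle n+1|(h_{>n}-E)^{-1}|n+1\rangle .$$

Expand the resolvent about its diagonal part. The expansion converges for large $n$, and for all $n>m$ when $J$ is small. The remaining cases involve finitely many $n$ and a compact range of $J>0$, where $t_n$ is positive and analytic.

It follows that, in a fixed complex neighbourhood of the closure of $I$, the function $t_n/J$ is analytic, nonzero and of order $n^{-3/2}$ for $n>m$. In the same way, $\varphi_n/(J\varphi_{n+1})$ is analytic and nonzero for $n<m$. This proves the decay bound in part (a). Cauchy's estimate then gives $J\partial_J\ln\varphi_l=O(l+1)$.

For $n>m$,

$$w_n=\frac{t_n}J\sum_{l>n}\Big(\frac{\varphi_l}{\varphi_{n+1}}\Big)^2J\partial_J\ln\varphi_l=O(n^{-1/2}).$$

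For $n<m$, use $\sum_l\varphi_l\varphi_l'=0$ to turn the sum in Eq. (3) into a finite sum over $l\le n$, which shows that $w_n$ is analytic. Cauchy's estimate bounds the derivatives.

The identity $(b^\dagger-b)\varphi=\varphi'$ follows directly from Eq. (3). Since the density is fixed,

$$b_\varphi=\sum_nw_n\varphi_n\varphi_{n+1}=\sum_ll\,\varphi_l\varphi_l'=0 .$$

Every term with $n\ne m$ in the first sum is $O(J)$, so $w_m=O(J)$.

*Part (c).* Put $\delta=r-\psi$, and first let $J$ lie in a compact subset of $I$. The minimum of $W$ is unique and nondegenerate, and $E(\mu,\lambda)\ge-C(1+\lambda^{4/3})$. Hence $F(r)\ge c\delta^2$.

The gap of $h$ and its quadratic growth in $n$ give $\langle\xi|h-E|\xi\rangle\ge c|(n+1)\chi|^2$. Also $|\langle\xi|X-2\psi|\xi\rangle|\le C|(n+1)\chi|$. Equation (4) then yields $\langle\xi|F|\xi\rangle\ge c|\Omega\chi|^2-C\delta^2$. A convex combination of the two bounds gives Eq. (5). Equation (6) is trivial in this range.

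Now let $J$ be small, and put $c_\chi=(1-|\chi|^2)^{1/2}$. By Eq. (4),

$$\langle\xi|F|\xi\rangle-\frac{|\Lambda\chi|^2}J=\langle\chi|L_J|\chi\rangle-\delta\big[2c_\chi{\rm Re}\langle\chi|X|\varphi\rangle+\langle\chi|X-2\psi|\chi\rangle\big]+\delta^2,\tag{A1}$$

where $L_J=(h-E-\Lambda^2)/J$. This operator is $-\sigma n-\psi X$ plus a constant that is analytic at $J=0$.

Let $\chi^0$ be the orthogonal projection of $\chi$ onto the line in the range of $P$ that is orthogonal to $\varphi^0$. Then

$$|c_\chi-c_{\chi^0}|\le|(n+1)(\chi-\chi^0)|\le C(|\Lambda\chi|+J|\chi|)\le C\sqrt J\,|\Omega\chi| .$$

On the right of Eq. (A1), replace $\chi$ by $\chi^0$ and all mean field quantities by their values at $J=0$. The error is at most $C\sqrt J(\delta^2+|\Omega\chi|^2)$.

The result is the expectation of a two level version of $F$, at $r=\psi_0+\delta\ge-\psi_0/2$. Its lowest eigenvalue is $r^2-[\sigma_0^2/4+(m+1)r^2]^{1/2}$ plus a constant. On this range it has a unique, nondegenerate minimum, equal to zero, at $r=\psi_0$. The argument above therefore bounds the expectation below by $c(\delta^2+|\chi^0|^2)$.

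This proves Eq. (6). It also proves Eq. (5), because $|\Omega\chi|^2\le C(|\chi^0|^2+|\Lambda\chi|^2/J)$ for small $J$. ∎

## APPENDIX B: AVERAGES OVER NEIGHBOURS

Here we prove Lemma 3. On site $x$, let $p_x=e^{i\theta_xn_x}|\varphi\rangle\langle\varphi|e^{-i\theta_xn_x}$ and $q_x=1-p_x$. Lemma 2 gives $\|\Omega q\|\le C\sqrt\kappa$.

Let $\gamma(r)$ be a smooth cutoff that equals $1$ for $|r-\psi|\le\psi/4$ and $0$ for $|r-\psi|\ge\psi/2$. Then $\|1-\gamma\|\le C\sqrt\kappa$.

*Approximate commutation.* Call a single site operator valued function $T(\alpha)$ *regular* if it has bounded support and if $T$, $[a,T]$ and $[a^\dagger,T]$ have four bounded derivatives in operator norm. Write $T_x=T(\alpha_x)$. For regular $T,T'$ and $x\ne y$,

$$\|[T_x,T'_y]\|_\infty+\|[T_x,b_y]\|_\infty+\|[T_x,b_y^\dagger]\|_\infty\le C/z .\tag{B1}$$

Indeed, we can write $T_x=\int d^2\lambda\,\hat T(\lambda)_x\,e^{i(\lambda\alpha_x^\dagger+\lambda^*\alpha_x)}$. The norms of $\hat T$, $[a,\hat T]$ and $[a^\dagger,\hat T]$ decay as $|\lambda|^{-4}$, and the exponentials all commute with one another. For a bounded operator $S$ on site $y$,

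$$\big\|[e^{i(\lambda\alpha_x^\dagger+\lambda^*\alpha_x)},S_y]\big\|_\infty\le|\lambda|B_{xy}\big(\|[a,S]\|_\infty+\|[a^\dagger,S]\|_\infty\big).$$

Now $B_{xy}\le1/z$, and the commutators of $b$ with $a$ and $a^\dagger$ are bounded. This proves Eq. (B1).

By the decay bound in Lemma 1(a), the following functions are regular, uniformly in $J$: $\gamma\Omega p$, and $\gamma\,qOp$ and its adjoint for any shift $O$ with polynomially bounded weights.

*Part (a).* Decompose

$$O-O_\varphi e^{il\theta}=T+R,\qquad T=\gamma\,qOp,\qquad R=(1-\gamma)\,qOp+(O-O_\varphi e^{il\theta})q .\tag{B2}$$

Both $\|R\|$ and $\|T^\dagger\|$ are $O(\sqrt\kappa)$. We have

$$\|\bar T\|^2=\frac1M\sum_{xy}(A^2)_{xy}{\rm Tr}\,\Gamma T_x^\dagger T_y .$$

The terms with $x=y$ contribute $O(1/z)$. In the others we reverse the two factors using Eq. (B1), and then apply the Cauchy–Schwarz inequality. This gives $\|\bar T\|^2\le\|T^\dagger\|^2+C/z\le C\kappa$.

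Finally, $|e^{i\theta}-\alpha/\psi|=|r-\psi|/\psi$. Equation (8) then shows that the neighbour average of $e^{il\theta}$ differs from $e^{il\theta}$ by $O(\sqrt\kappa)$ in the norm $\|\cdot\|$.

*Part (b).* Apply part (a) to $O_2$ and to $O_1^\dagger$, whose norms are bounded in terms of the density. Then use Eq. (7) and $|\langle\xi|O_0|\xi\rangle-(O_0)_\varphi|\le C|\chi|$.

*Part (c).* We first show that $\|\Omega\bar b\|\le C\sqrt\kappa$. Write

$$\Omega\bar b=\bar b\,\Omega q+\bar b\,(1-\gamma)\Omega p+\bar b\,\gamma\Omega p .$$

The first two terms are $O(\sqrt\kappa)$ because $b$ is bounded. In the third, Eq. (B1) lets us move $\bar b$ to the right, and $\|\bar b\|\le C\sqrt\kappa$ by part (a).

Now take $O=[V,a]$. The identity $[h,a]_\varphi=0$ gives $O_\varphi=-J\psi$. The matrix elements of $O$ are $(\mu-n)\sqrt{n+1}$, and the one with $n=m$ is $O(J)$. Hence $\|\Omega^{-1}(O-O_\varphi)\Omega^{-1}\|_\infty\le C\sqrt J$.

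In the decomposition (B2), it follows that $\|\Omega^{-1}R\|$ and $\|T^\dagger\|$ are $O(\sqrt{J\kappa})$. Therefore

$$|\langle\bar b^\dagger R\rangle|\le\|\Omega\bar b\|\,\|\Omega^{-1}R\|\le C\sqrt J\kappa,\qquad|\langle\bar b^\dagger T\rangle|\le\|T^\dagger\|\,\|\bar b^\dagger\|+\frac Cz\le C\Big(\sqrt J\kappa+\frac1z\Big).\quad∎$$

## APPENDIX C: EVALUATION OF THE COMMUTATOR

Here we prove Lemma 4. Since $G$ commutes with $N$, we may replace $H$ by $H-\mu N$. A direct calculation gives $i\langle[H,G]\rangle=(2/\psi)\,{\rm Re}(S_1+S_2)$, where

$$S_1=\big\langle\big([V,b^\dagger]-J[a^\dagger,b^\dagger]\bar a-J\bar a^\dagger[a,b^\dagger]\big)\bar a\big\rangle,\qquad S_2=\big\langle\bar b^\dagger([V,a]+J\bar a)\big\rangle .$$

By Lemma 3(a) and (c), $S_2=O(\sqrt J\kappa+1/z)$. By Eq. (7),

$$S_1=\mathbb E\Big[(\psi+\zeta)\,\langle\xi|[h-J(\zeta a^\dagger+\zeta^*a),b^\dagger]|\xi\rangle\Big]+O(J/z).$$

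The commutators $[a,b^\dagger]$ and $[a^\dagger,b^\dagger]$ are bounded. The operator $[V,b^\dagger]$ has weights $(n-\mu)w_n$. Consequently $[h,b^\dagger]$ satisfies Eq. (18), and its expectation in $\varphi$ vanishes. It follows that $\langle\xi|[h,b^\dagger]|\xi\rangle=O(\sqrt J|\Omega\chi|)$ and

$${\rm Re}\langle\xi|[h,b^\dagger]|\xi\rangle={\rm Re}\langle\chi|h-E|\varphi'\rangle+O(\sqrt J|\Omega\chi|^2),$$

where we used $(b^\dagger-b)\varphi=\varphi'$. The same identity gives $[X,b^\dagger]_\varphi=\psi'$. Bounding the terms quadratic in $\zeta$ and $\chi$ by Eq. (8), we find

$$i\langle[H,G]\rangle=2\,\mathbb E\,{\rm Re}\big[\langle\chi|h-E|\varphi'\rangle-J\psi'\zeta\big]+O(\sqrt J\kappa+1/z).\tag{C1}$$

Differentiate $(h-E)\varphi=0$ with respect to $J$, and use $\langle\chi|\Lambda^2-J\sigma n-J\psi X|\varphi\rangle=0$. This yields

$$\langle\chi|h-E|\varphi'\rangle=\langle\chi|\,\Lambda^2/J+J\psi'X+J\sigma'n\,|\varphi\rangle .\tag{C2}$$

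Two constraints remove the last two terms. First, the density equals $\nu$, so

$$\mathbb E\,{\rm Re}\langle\chi|n|\varphi\rangle=O(\kappa).$$

Second, put $\delta_a=\langle\xi|a|\xi\rangle-\psi$, so that $k=\mathbb E[(\psi+\zeta^*)(\psi+\delta_a)]$. The middle expression in Eq. (9) is $O(\kappa)$, and it equals

$$\mathbb E\,{\rm Re}\big[\psi(\delta_a-\zeta)+2(r-\psi)\delta_a-(r-\psi)^2-\zeta^*\delta_a\big].$$

We have $|\delta_a|\le C|\Omega\chi|$ and ${\rm Re}\,\delta_a={\rm Re}\langle\chi|X|\varphi\rangle+O(|\Omega\chi|^2)$. Hence

$$\mathbb E\,{\rm Re}\big[\langle\chi|X|\varphi\rangle-\zeta\big]=O(\kappa).$$

Substituting both constraints into Eqs. (C1) and (C2) gives

$$i\langle[H,G]\rangle=\frac2J\,\mathbb E\,{\rm Re}\langle\chi|\Lambda^2|\varphi\rangle+O(\sqrt J\kappa+1/z).\tag{C3}$$

On the other hand, $\Lambda^2$ differs from $n(n-1)/2$ by a linear function of $n$. Thus

$$J(k-\psi^2)=\langle\Lambda^2\rangle-(\Lambda^2)_\varphi-\varepsilon .$$

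Using $|\Lambda\varphi|\le CJ$ and $|\Lambda\chi|\le\sqrt J|\Omega\chi|$, we have

$$\langle\xi|\Lambda^2|\xi\rangle-(\Lambda^2)_\varphi\le2\,{\rm Re}\langle\chi|\Lambda^2|\varphi\rangle+|\Lambda\chi|^2+CJ^{3/2}|\Omega\chi|^2 .$$

The linear term cancels against Eq. (C3), leaving

$$k-\psi^2-i\langle[H,G]\rangle\le\frac{\mathbb E|\Lambda\chi|^2-\varepsilon}J+C(\sqrt J\kappa+1/z).$$

By Eq. (6) and Lemma 2, $\mathbb E|\Lambda\chi|^2/J\le\varepsilon/J+C(\sqrt J\kappa+1/z)$. This proves Eq. (11). ∎
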